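# Equilibrium Fluctuations for Lattice Gases: a Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract:** Benois, Esposito and Marra studied the equilibrium fluctuations of a three-dimensional thermal lattice gas on the diffusive scale. Their theorem says that, once the linearized Euler flow is factored out, the fluctuation field converges to a generalized Ornstein–Uhlenbeck process $d\xi=N\xi\,dt+B\,dW$ with $BB^*=-2NC$. We give a short proof that also constructs the diffusion tensor. Hardy's inequality yields the Boltzmann–Gibbs principle, the Hahn–Banach theorem and a Liouville property yield approximate eigenfunctions of the generator, and the martingale central limit theorem concludes. No spectral gap, equivalence of ensembles or multiscale analysis is needed. The proof applies to every finite set of velocities, provided the field includes all collision invariants. We show that this proviso cannot be dropped.

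**Key Words:** Fluctuations, lattice gases, Boltzmann–Gibbs principle, Hardy inequality.

**MSC Classification:** 60K35, 82C22.

## 1. Introduction.

This paper concerns the central limit theorem at equilibrium for the thermal lattice gas of [BEM1], which develops the model of [EMY2]. Each particle carries a velocity from a finite set and performs an exclusion walk on the three-dimensional lattice, with that velocity as its drift. Particles on the same site collide, conserving mass, momentum and energy. Under diffusive scaling, the fluctuation field $\zeta^\varepsilon$ of the conserved quantities formally obeys
$$d\zeta^\varepsilon=(\varepsilon^{-1}E+\mathcal D)\zeta^\varepsilon dt+\text{noise},$$
where $E$ and $\mathcal D$ are the linearized Euler and Navier–Stokes operators. Sound waves travel at speed of order $\varepsilon^{-1}$, so one cannot expect $\zeta^\varepsilon$ to converge. Benois, Esposito and Marra therefore considered $\xi^\varepsilon(t)=e^{-tE/\varepsilon}\zeta^\varepsilon(t)$. Their main result [BEM2, Theorem 3.1] is that $\xi^\varepsilon$ converges to the stationary solution of
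$$d\xi=N\xi\,dt+B\,dW,\qquad BB^*=-2NC.$$
Here $N$ is the average of $\mathcal D$ along the Euler flow and $C$ is the compressibility matrix.

Our proof perturbs each Fourier mode of the field into a function $Y$ such that
$$\varepsilon^{-2}\mathcal LY=(i\omega/\varepsilon-\lambda)Y+r,$$
where $\mathcal L$ is the generator and $r$ is small in $H_{-1}$. This one relation gives the drift of the limit and, by stationarity, its noise. To construct $Y$ we must approximate the currents by gradients and by functions $\mathcal Lh$. We measure the error directly by the $H_{-1}$ norm of its Fourier modes, so no passage through finite boxes is required. By Hahn–Banach, any obstruction to the approximation is a translation invariant solution $\phi$ of $\mathcal L^*\phi=0$ with finite energy. An energy identity shows that $\phi=0$.

One point in the statement needs care. In [BEM2] it is taken as known that mass, momentum and energy are the only conserved quantities. We treat an arbitrary velocity set with all its $m$ collision invariants, and the case $m=5$ is their theorem. However, the particular set written in [BEM2] contains an irrational parameter, and this forces $m=8$. For that set our theorem holds with eight components, while the five-component statement is false in general. The value $3$ of the parameter gives $m=5$. These facts are proved in the Appendix.

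The argument of [BEM2] starts from the decomposition of the currents obtained in [BEM1] by the non-gradient method of [EMY1], [EMY2]. It then proves an equivalence of ensembles, adapts the Boltzmann–Gibbs principle and the tightness proof of [CLO], computes the quadratic variation, and averages the oscillations following [EP]. We use none of these results. Our only external tools are textbook ones, chiefly the Hardy and Poincaré inequalities, the Hahn–Banach theorem and the martingale central limit theorem.

Several ideas come from earlier work. Correcting the field by local functions goes back to [Lu] and [CLO]. Approximate solutions of the generator equation are also the basis of [CGT] and [M]. The expansion by degree, and the use of transience within it, come from [LY], [SVY] and [LOV], which treat one species without collisions. Comparison with particles free of the exclusion constraint is used in [LQSY] and, for gases with collisions, in [LRY]. Our Liouville property plays the role of the relaxed sector condition of [HTV], and its proof ends like their treatment of the graded case. Lemma 5.1 uses a lattice form of the inequality of [HH], and the reflection argument for the symmetry of $\mathcal D$ is that of [Lo].

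Section 2 describes the model and the diffusion tensor, and Section 3 states the results. Section 4 derives the limit theorem from two static statements, which are proved in Section 5. The Appendix identifies our tensor with that of [BEM1] and discusses the velocity set.

## 2. Model and diffusion tensor.

Let $\mathcal V\subset\mathbb R^3$ be finite, and let $\chi>0$ satisfy $2\chi\ge|v_\alpha|$ for all $v\in\mathcal V$ and $\alpha=1,2,3$. The sites $x$ belong to the discrete torus of side $\varepsilon^{-1}$, so that $\varepsilon x$ lies in the unit torus $\mathbb T^3$. Local functions are also regarded as functions on $\mathbb Z^3$. The occupation variables are $\eta(x,v)\in\{0,1\}$.

For a bond $b=(x,y)$ with $y=x+e_\alpha$, let $T_{b,v}$ be the operator that exchanges $\eta(x,v)$ and $\eta(y,v)$. The generator is
$$\mathcal L=\sum_{b,v}\Big[\chi+\frac{v_\alpha}2\big(\eta(x,v)-\eta(y,v)\big)\Big](T_{b,v}-1)+\sum_x\mathcal L^c_x .$$
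A *collision* is a quadruple of distinct velocities with $v+w=v'+w'$ and $|v|^2+|w|^2=|v'|^2+|w'|^2$. For each collision, $\mathcal L_x^c$ replaces particles $v,w$ at $x$ by $v',w'$ at rate one, provided the former are present and the latter absent.

Let $\mathcal I$ be the space of *collision invariants*, that is, of functions on $\mathcal V$ with $\varphi(v)+\varphi(w)=\varphi(v')+\varphi(w')$ for every collision. Fix a basis $\varphi_1,\dots,\varphi_m$ of $\mathcal I$. Let $\mu$ be a Bernoulli product measure whose densities $f_v\in(0,1)$ satisfy $\log\frac{f}{1-f}\in\mathcal I$. In [BEM2] this function is $r+\theta|v|^2/2$.

The measure $\mu$ is invariant and each $\mathcal L_x^c$ is symmetric in $L^2(\mu)$. The adjoint $\mathcal L^*$ is obtained by changing the sign of $v_\alpha$ in the jump rates. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(\mu)$, and set
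$$\sigma_v^2=f_v(1-f_v),\qquad I_\beta(x)=\sum_v\varphi_\beta(v)(\eta(x,v)-f_v),\qquad C_{\beta\nu}=\langle I_\beta(0),I_\nu(0)\rangle .$$
The vector $(I_\beta(0))_\beta$ is denoted by $I$.

*The currents*

Let $\tau_x$ be translation by $x$, and put $\nabla_\alpha=\tau_{e_\alpha}-1$ and $\nabla^-_\alpha=1-\tau_{-e_\alpha}$. Then
$$\mathcal LI=\sum_\alpha\nabla_\alpha^-(\chi\nabla_\alpha I+J_\alpha),\qquad \mathcal L^*I=\sum_\alpha\nabla_\alpha^-(\chi\nabla_\alpha I-J_\alpha),\tag{2.1}$$
where
$$J^\beta_\alpha=\sum_vv_\alpha\varphi_\beta(v)\Big[\eta(0,v)\eta(e_\alpha,v)-\tfrac12\big(\eta(0,v)+\eta(e_\alpha,v)\big)\Big].$$
Define matrices $d_\alpha$ and local functions $g_\alpha$ by
$$(d_\alpha C)^{\beta\nu}=-\sum_vv_\alpha(1-2f_v)\sigma_v^2\varphi_\beta(v)\varphi_\nu(v),\qquad J_\alpha=\mathbb E J_\alpha+\tfrac12d_\alpha\big(I(0)+I(e_\alpha)\big)+g_\alpha .\tag{2.2}$$
The components of $g_\alpha$ are orthogonal to the constants and to every $I_\nu(y)$.

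For local functions put $\langle\!\langle u,h\rangle\!\rangle=\sum_x\operatorname{Cov}(u,\tau_xh)$. Let $\mathcal G$ be the space of real local functions $u$ with mean zero and $\langle\!\langle u,I\rangle\!\rangle=0$. It contains $g_\alpha^\beta$, the gradients $\nabla_\gamma I_\nu$, and $\mathcal Lh$ for every real local $h$.

*Decomposition of the currents*

On the torus the Dirichlet form is
$$\mathcal E(F)=-\operatorname{Re}\langle F,\mathcal LF\rangle=\frac\chi2\sum_{b,v}\|(T_{b,v}-1)F\|^2+\sum_x\langle F,-\mathcal L^c_xF\rangle .\tag{2.3}$$
Let $\|F\|_1^2=\|F\|^2+\varepsilon^{-2}\mathcal E(F)$, and let $\|\cdot\|_{-1}\le\|\cdot\|$ be the dual norm. For $k\in2\pi\mathbb Z^3$ and local $u$, set
$$\Gamma_ku=\varepsilon^{3/2}\sum_xe^{-i\varepsilon k\cdot x}\tau_xu,\qquad \|u\|_*=\sup_k\ \limsup_{\varepsilon\to0}\ \varepsilon^{-1}\|\Gamma_ku\|_{-1}.$$
Note that $\Gamma_k\tau_yu=e^{i\varepsilon k\cdot y}\Gamma_ku$.

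**Theorem 2.1.** *There is a unique family of $m\times m$ matrices $\bar D_{\alpha\gamma}$ for which one can find vectors $h^{(q)}_\alpha$ with components in $\mathcal G$ such that*
$$u^{(q)}_\alpha=g_\alpha-\sum_\gamma\bar D_{\alpha\gamma}\nabla_\gamma I-\mathcal Lh_\alpha^{(q)}\tag{2.4}$$
*satisfies $\|u_\alpha^{(q),\beta}\|_*\to0$ as $q\to\infty$. It is given by the Green–Kubo formula*
$$(\bar D_{\alpha\gamma}C)^{\beta\nu}=-\lim_{q\to\infty}\langle\!\langle h_\alpha^{(q),\beta},g_\gamma^\nu\rangle\!\rangle .\tag{2.5}$$
*As a matrix indexed by the pairs $(\alpha,\beta)$ and $(\gamma,\nu)$, this is symmetric and nonnegative.*

The diffusion tensor is $D_{\alpha\gamma}=\bar D_{\alpha\gamma}+\chi\delta_{\alpha\gamma}$. In [BEM1] and [BEM2] it is defined by (2.4) with another seminorm. Lemma A.1 shows that the tensor is the same.

## 3. Fluctuation field and results.

Let $\eta_t$ be the process with generator $\varepsilon^{-2}\mathcal L$ started from $\mu$. Put
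$$E=\sum_\alpha d_\alpha\partial_\alpha,\qquad\mathcal D=\sum_{\alpha,\gamma}D_{\alpha\gamma}\partial_\alpha\partial_\gamma,\qquad N=\lim_{\varepsilon\to0}\int_0^1e^{-tE/\varepsilon}\,\mathcal D\,e^{tE/\varepsilon}dt,$$
where the limit is taken on each Fourier mode. The fluctuation field is the $\mathbb R^m$-valued distribution
$$\xi^\varepsilon(t,G)=\varepsilon^{3/2}\sum_x\big(e^{-tE^*/\varepsilon}G\big)(\varepsilon x)\cdot I(x)(\eta_t).$$
With $Z_k=\Gamma_kI$ and $\hat E(k)=i\sum_\alpha k_\alpha d_\alpha$, its Fourier coefficients are
$$\xi^\varepsilon_k(t)=e^{-t\hat E(k)/\varepsilon}Z_k(\eta_t).$$
Let $\mathcal H_{-k_0}$ be the Sobolev space with squared norm $\sum_k(1+|k|^2)^{-k_0}|\xi_k|^2$.

**Theorem 3.1.** *Let $T>0$ and $k_0>5/2$. As $\varepsilon\to0$, the field $\xi^\varepsilon$ converges in law in $D([0,T],\mathcal H_{-k_0})$ to the continuous, stationary, centred Gaussian process with covariance*
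$$\mathbb E\big[\xi(s,G)\xi(t,G')\big]=\int_{\mathbb T^3}\big(Ce^{|t-s|N^*}G\big)\cdot G'\,dx .$$
*This is the stationary solution of $d\xi=N\xi\,dt+B\,dW$, with $BB^*=-2NC$, whose one-time law is white noise with covariance $C$.*

Since the limit is continuous, the convergence also holds for the topology that is uniform in time. Besides Theorem 2.1, the proof needs the following estimate.

**Theorem 3.2 (Boltzmann–Gibbs principle).** *For every $u\in\mathcal G$ there is $c(u)<\infty$ such that, for all small $\varepsilon$,*
$$\sup_k\|\Gamma_ku\|_{-1}\le c(u)\,\varepsilon .$$
*In particular, $\|\cdot\|_*$ is a finite seminorm on $\mathcal G$.*

A change of the basis $(\varphi_\beta)$ does not affect these statements, so **from now on $C=1$**. Then $\hat E(k)=\sum_\omega i\omega\Pi_\omega$, with real $\omega$ and real orthogonal projections $\Pi_\omega$. By Theorem 2.1, the symbol $\hat{\mathcal D}(k)=-\sum k_\alpha k_\gamma D_{\alpha\gamma}$ is real, symmetric and nonpositive. The same is true of
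$$\hat N(k)=\sum_\omega\Pi_\omega\hat{\mathcal D}(k)\Pi_\omega ,$$
which commutes with $\hat E(k)$ and is even in $k$. The letter $c$ denotes constants that may change from line to line.

## 4. Limiting distribution of the field.

Here we deduce Theorem 3.1 from Theorems 2.1 and 3.2. We first recall a standard inequality (compare [KLO, Lemma 2.4]).

**Lemma 4.1.** *Let $U$ be a vector valued function of $\eta$, and let $A(s)$ be a continuous deterministic family of unitary matrices. Then*
$$\mathbb E\sup_{t\le T}\Big|\int_0^tA(s)U(\eta_s)\,ds\Big|^2\le c_T\|U\|_{-1}^2 .$$

*Proof.* Let $\mathcal S=\varepsilon^{-2}(\mathcal L+\mathcal L^*)/2$ and write $U=F-\mathcal SF$, so that $\|F\|_1=\|U\|_{-1}$. The term $F$ is bounded by the Schwarz inequality. The Dynkin martingales $\mathsf m$ and $\mathsf m^*$ of $F$, for the process and for its time reversal on $[0,T]$, satisfy
$$-2\int_0^t\mathcal SF(\eta_s)\,ds=\mathsf m_t+\mathsf m^*_T-\mathsf m^*_{T-t}.$$
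Each has variance $2T\varepsilon^{-2}\mathcal E(F)$ at time $T$. Integrate $A$ against this identity and apply Doob's inequality. ∎

*High modes*

Put $E_\varepsilon(k)=i\sum_\alpha\varepsilon^{-1}\sin(\varepsilon k_\alpha)d_\alpha$, which is skew-Hermitian. Equations (2.1) and (2.2) give the exact formula
$$\varepsilon^{-2}\mathcal LZ_k=\varepsilon^{-1}E_\varepsilon(k)Z_k+\sum_\alpha\frac{1-e^{-i\varepsilon k_\alpha}}{\varepsilon}\ \varepsilon^{-1}\Gamma_k(\chi\nabla_\alpha I+g_\alpha).\tag{4.1}$$
By Theorem 3.2, the last sum has $\|\cdot\|_{-1}$ norm at most $c|k|$. Also $\varepsilon^{-2}\mathcal E(Z_k)\le c|k|^2$. Apply Dynkin's formula to $e^{-tE_\varepsilon(k)/\varepsilon}Z_k(\eta_t)$, whose modulus is $|\xi_k^\varepsilon(t)|$. Lemma 4.1 and Doob's inequality give
$$\mathbb E\sup_{t\le T}|\xi^\varepsilon_k(t)|^2\le c(1+|k|^2)\tag{4.2}$$
for all $k$ and all small $\varepsilon$.

For $k_0>5/2$, the modes $|k|>R$ are therefore negligible in $\mathcal H_{-k_0}$ as $R\to\infty$, uniformly in time and in $\varepsilon$. By Fatou's lemma, (4.2) passes to the limits of the modes, so these limits sum to a continuous process. It thus suffices to prove joint convergence of the finitely many modes $|k|\le R$ (see [Bi, Theorem 3.2]).

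*Approximate eigenfunctions*

For $|k|\le R$, choose a real orthonormal basis $(\mathsf e_{k,j})_j$ of common eigenvectors of $\hat E(k)$ and $\hat N(k)$, with $\mathsf e_{-k,j}=\mathsf e_{k,j}$. For $a=(k,j)$, call the eigenvalues $i\omega_a$ and $-\lambda_a$, and put $Z_a=\mathsf e_a\cdot Z_k$. For small $\varepsilon$ the $Z_a$ are orthonormal.

**Lemma 4.2.** *There are functions $Y_a=Y^\varepsilon_a$, with $Y_{-k,j}=\overline{Y_{k,j}}$, such that as $\varepsilon\to0$:*

(i) *$r_a=(\varepsilon^{-2}\mathcal L-i\omega_a/\varepsilon+\lambda_a)Y_a$ satisfies $\|r_a\|_{-1}\to0$;*

(ii) *$\mathbb E\sup_{t\le T}|Y_a-Z_a|^6(\eta_t)\to0$;*

(iii) *the largest possible jump of $Y_a$ tends to $0$, and so does the variance of*
$$\gamma_{ab}=\varepsilon^{-2}\big[\mathcal L(Y_a\bar Y_b)-Y_a\mathcal L\bar Y_b-\bar Y_b\mathcal LY_a\big].$$

*Proof.* Fix $q$ for the moment and set
$$\tilde Y_k=Z_k-i\varepsilon\sum_\alpha k_\alpha\Gamma_kh^{(q)}_\alpha,\qquad K=\sum_{\omega\ne\omega'}\frac{\Pi_\omega\hat{\mathcal D}\Pi_{\omega'}}{i(\omega-\omega')},\qquad Y_a=\mathsf e_a\cdot(1+\varepsilon K)\tilde Y_k .$$
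Insert (2.4) in (4.1) and use Theorem 3.2. Up to terms that vanish in $\|\cdot\|_{-1}$ with $\varepsilon$,
$$\varepsilon^{-2}\mathcal L\tilde Y_k=(\varepsilon^{-1}\hat E+\hat{\mathcal D})Z_k+i\sum_\alpha k_\alpha\,\varepsilon^{-1}\Gamma_ku_\alpha^{(q)}.$$
We may replace $Z_k$ by $\tilde Y_k$ on the right, because $\|\tilde Y_k-Z_k\|_{-1}=O(\varepsilon^2)$, again by Theorem 3.2. Since $K\hat E-\hat EK=\hat N-\hat{\mathcal D}$, we have
$$(1+\varepsilon K)(\varepsilon^{-1}\hat E+\hat{\mathcal D})=(\varepsilon^{-1}\hat E+\hat N)(1+\varepsilon K)+O(\varepsilon).$$
Hence $\limsup_\varepsilon\|r_a\|_{-1}\le c\max_{\alpha,\beta}\|u^{(q),\beta}_\alpha\|_*$, with $c$ independent of $q$.

Next, $Y_a-Z_a$ is $\varepsilon\Gamma_k$ of a centred local function whose size and support are bounded uniformly in $\varepsilon$. Its sixth moment is therefore $O(\varepsilon^6)$. Every value it takes along the path is taken at time $T$ or just before a jump, and the total jump rate is $O(\varepsilon^{-5})$. By stationarity, the expectation in (ii) is $O(\varepsilon)$.

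A collision does not change $Z_a$, and a particle jump changes it by $O(\varepsilon^{5/2})$. So each transition changes $Y_a$ by an amount $\Delta Y_a=O(\varepsilon^{5/2})$, which depends only on nearby sites. Now $\gamma_{ab}$ is the sum over transitions of their rate times $\Delta Y_a\overline{\Delta Y_b}$. It consists of $O(\varepsilon^{-3})$ terms of size $O(\varepsilon^3)$ with finite range of dependence, so its variance is $O(\varepsilon^3)$.

Finally, let $q=q(\varepsilon)$ tend to infinity slowly enough. ∎

*Proof of Theorem 3.1.* By (ii), we may replace $\mathsf e_a\cdot\xi_k^\varepsilon(t)$ by $X_a(t)=e^{-i\omega_at/\varepsilon}Y_a(\eta_t)$. Dynkin's formula gives
$$X_a(t)=X_a(0)-\lambda_a\int_0^tX_a(s)\,ds+M_a(t)+\int_0^te^{-i\omega_as/\varepsilon}r_a(\eta_s)\,ds,\tag{4.3}$$
where the $M_a$ are martingales with brackets
$$\langle M_a,\bar M_b\rangle_t=\int_0^te^{-i(\omega_a-\omega_b)s/\varepsilon}\gamma_{ab}(\eta_s)\,ds .$$
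The last term of (4.3) vanishes uniformly in $t$, by (i) and Lemma 4.1. By (iii), we may replace $\gamma_{ab}$ by its mean. Stationarity gives
$$\mathbb E\gamma_{ab}=\big[\lambda_a+\lambda_b-i(\omega_a-\omega_b)/\varepsilon\big]\,\mathbb E[Y_a\bar Y_b]-\mathbb E[r_a\bar Y_b+Y_a\bar r_b].$$
For $a=b$ the left side is $2\varepsilon^{-2}\mathcal E(Y_a)$, so $\|Y_a\|_1^2\le c+\|r_a\|_{-1}\|Y_a\|_1$. Thus $\|Y_a\|_1$ is bounded. It follows that the last expectation tends to zero and, by the Schwarz inequality, that every $\mathbb E\gamma_{ab}$ is bounded.

If $\omega_a\ne\omega_b$, the oscillating factor makes the bracket vanish in the limit. If $\omega_a=\omega_b$, then $\mathbb E\gamma_{ab}\to2\lambda_a\delta_{ab}$. In both cases
$$\langle M_a,\bar M_b\rangle_t\to2\lambda_a\delta_{ab}\,t\quad\text{in probability}.$$
The family $(M_a)$ is closed under conjugation, so this determines the brackets of all real and imaginary parts.

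We now use the martingale central limit theorem [EK, Theorem 7.1.4]. It says that vector martingales started at $0$ converge to a Brownian motion of covariance $\Sigma$ if their jumps are bounded by constants tending to $0$ and their predictable brackets are continuous and converge in probability to $t\Sigma$.

These hypotheses persist when the law is reweighted by a bounded, positive, continuous function of $X(0)$. Hence the limit of $M$ is independent of the limit of $X(0)$. The latter is Gaussian with covariance $\delta_{ab}$, by the central limit theorem for independent variables.

The solution of the linear equation (4.3) depends continuously on its data in the uniform norm. Therefore $(X_a)$ converges to the stationary solution of
$$d\xi_a=-\lambda_a\xi_a\,dt+\sqrt{2\lambda_a}\,dW_a,\qquad\langle W_a,\bar W_b\rangle_t=\delta_{ab}t .$$
Its covariance is $\mathbb E[\xi_a(t)\bar\xi_b(s)]=\delta_{ab}e^{-\lambda_a|t-s|}$. This is the process of Theorem 3.1, written in the basis $(\mathsf e_a)$. ∎

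## 5. Boltzmann–Gibbs principle and decomposition of the currents.

For $z=(x,v)$ let $\psi_z=(\eta(z)-f_v)/\sigma_v$. The products $\psi_B=\prod_{z\in B}\psi_z$ over finite sets $B$ form an orthonormal basis. We call $|B|$ the degree, write $F_n$ for the part of $F$ of degree $n$, and put $\mathfrak nF=\sum_nnF_n$. The exchanges $T_{b,v}$ are unitary and preserve the degree.

Define $a_z\psi_B=\psi_{B\setminus\{z\}}$ if $z\in B$, and $a_z\psi_B=0$ otherwise. Then
$$\|a_z\|\le1,\qquad a_z^2=0,\qquad\sum_z\|a_zF_n\|^2=n\|F_n\|^2 .$$
On functions of the single site $0$, the common kernel of the products $a_za_{z'}$ consists of the affine functions. An affine function is killed by $\mathcal L_0^c$ exactly when its coefficients form a collision invariant. Thus, on that space,
$$\ker\mathcal L_0^c\cap\bigcap_{z,z'}\ker a_za_{z'}=\operatorname{span}\{1,I_\beta(0)\}.\tag{5.1}$$

Put $\rho(y)=(1+|y|)^{-1}$. Hardy's inequality states that
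$$\sum_y\rho(y)^2|G(y)|^2\le c\sum_{y\sim y'}|G(y)-G(y')|^2$$
for finitely supported $G$ on $\mathbb Z^3$. On the torus, apply it to $G$ minus its mean, extended periodically and cut off at scale $\varepsilon^{-1}$. The Poincaré inequality bounds the cut-off error. For $1\le R<(2\varepsilon)^{-1}$ we get
$$\sum_{|y|\le R}\rho(y)^2|G(y)|^2\le c\sum_{y\sim y'}|G(y)-G(y')|^2+cR\varepsilon^3\sum_y|G(y)|^2 .\tag{5.2}$$

**Lemma 5.1.** *Let $h$ and finitely many $h_y$ be local functions. For all small $\varepsilon$ and all $k$,*
$$\varepsilon^{-1}\|\Gamma_k(T_{b,v}-1)h\|_{-1}+\varepsilon^{-1}\|\Gamma_k\mathcal L^c_0h\|_{-1}\le c\|h\|,$$
$$\varepsilon^{-1}\Big\|\Gamma_k\sum_y\rho(y)\,a^*_{(0,v)}a^*_{(y,v')}h_y\Big\|_{-1}\le c\Big(\sum_y\|(\mathfrak n+2)^{1/2}h_y\|^2\Big)^{1/2},$$
*where $c$ depends only on the model.*

*Proof.* For any local $u$ we have $|\langle F,\Gamma_ku\rangle|^2\le\sum_x|\langle F,\tau_xu\rangle|^2$. We bound this by the appropriate multiple of $\mathcal E(F)+\varepsilon^2\|F\|^2=\varepsilon^2\|F\|_1^2$. The first inequality follows at once from (2.3), since $\|\mathcal L_x^cF\|^2\le c\langle F,-\mathcal L_x^cF\rangle$.

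For the second, suppose that $h_y=0$ for $|y|>R$ and that all $h_y$ have degree at most $n_0-2$. Set
$$G_{n,x}(y)=\|a_{(x+y,v')}a_{(x,v)}F_n\| .$$
By the Schwarz inequality it suffices to show that
$$\sum_{2\le n\le n_0}\frac1n\sum_x\sum_{|y|\le R}\rho(y)^2G_{n,x}(y)^2\le c\big(\mathcal E(F)+\varepsilon^2\|F\|^2\big).\tag{5.3}$$
Let $b$ be the bond joining $x+y$ and $x+y'$. If $T_{b,v'}$ does not move $(x,v)$, then $G_{n,x}(y')=\|a_{(x+y,v')}a_{(x,v)}T_{b,v'}F_n\|$. Hence
$$|G_{n,x}(y)-G_{n,x}(y')|\le\|a_{(x,v)}(T_{b,v'}-1)F_n\| .$$
The only exceptions are the bonds at $y=0$ when $v=v'$. In that case we replace the value $G_{n,x}(0)=0$ by $G_{n,x}(e_1)$. Each exceptional difference is then a sum of at most four differences along bonds avoiding the origin.

Now apply (5.2) and sum over $x$:
$$\sum_x\sum_{|y|\le R}\rho(y)^2G_{n,x}(y)^2\le cn\sum_b\|(T_{b,v'}-1)F_n\|^2+cR\varepsilon^3n^2\|F_n\|^2 .$$
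This gives (5.3) as soon as $Rn_0\varepsilon\le1$. ∎

*Proof of Theorem 3.2.* It suffices to write $u\in\mathcal G$ as a finite sum of translates of the three kinds of function in Lemma 5.1. Each $\psi_B$ with $|B|\ge2$ is of the third kind. Functions of the first kind move the linear part of $u$ to the site $0$. What remains is a function of that site orthogonal to the space (5.1). It therefore lies in the sum of the ranges of $\mathcal L_0^c$ and the $a_z^*a_{z'}^*$. ∎

*Structure of the generator*

From here on we work on $\mathbb Z^3$. Fix $b=(x,y)$ with $y=x+e_\alpha$, and fix a velocity $v$, which we omit from $a$ and $\psi$. With $\kappa_\alpha(v)=v_\alpha(1-2f_v)$, put
$$H_{b,v}=\tfrac12\kappa_\alpha(v)(a_x^*a_y-a_y^*a_x),\qquad R_{b,v}=v_\alpha\sigma_v\,a_x^*a_y^*(a_x-a_y),$$
$$\Theta_x=v_\alpha\sigma_va_x+\tfrac12\kappa_\alpha(v)a_x^*a_x .$$
Then
$$\tfrac12v_\alpha\big(\eta(x,v)-\eta(y,v)\big)(T_{b,v}-1)=H_{b,v}+R_{b,v}-R_{b,v}^*+\Theta_y-\Theta_x .$$
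Indeed, both sides kill $1$, $\psi_x+\psi_y$ and $\psi_x\psi_y$. Both send $\psi_x$ to $v_\alpha\sigma_v(\psi_x\psi_y-1)-\frac12\kappa_\alpha(v)(\psi_x+\psi_y)$, as one sees from $\psi^2=1+(1-2f_v)\psi/\sigma_v$.

The $\Theta$ terms telescope. On local functions we obtain
$$\mathcal L=H+\sum_bM_b,\qquad H=\sum_{b,v}H_{b,v},\qquad M_b=\sum_v\big[\chi(T_{b,v}-1)+R_{b,v}-R^*_{b,v}\big]+\tfrac13\mathcal L_x^c .\tag{5.4}$$
The operator $H$ is skew-symmetric and preserves the degree. Each $M_b$ changes the degree by at most $4$.

On functions of the two sites of $b$, let $Q_b$ be the orthogonal projection with kernel $\operatorname{span}\{1,I_\beta(x)+I_\beta(y)\}$. We let it act as the identity in the other variables. It preserves the degree. Since $M_b$ and $M_b^*$ vanish on this kernel, $M_b=Q_bM_bQ_b$. For $b=(0,e_\alpha)$ we write $Q_\alpha$ and $M_\alpha$.

By (5.1), the kernel of $Q_\alpha$ is the common kernel of either of the following families, where $z,z'$ range over the two sites:

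(F1) the $a_za_{z'}$, the $T_{b,v}-1$, and $\mathcal L_0^c$;

(F2) the $a_za_{z'}$, the $a_{(e_\alpha,v)}-a_{(0,v)}$, and the $\sum_vp(v)a_{(0,v)}$, with $p$ in an orthonormal basis of $(\sigma\mathcal I)^\perp\subset\mathbb R^{\mathcal V}$.

By finite-dimensional linear algebra, each family $(P_i)$ satisfies
$$P_i=P_iQ_\alpha,\qquad Q_\alpha=\sum_iK_iP_i,\tag{5.5}$$
for suitable operators $K_i$ acting on the two sites.

*A Liouville property*

A linear functional on local functions is the same thing as a formal series $\phi=\sum_B\phi(B)\psi_B$. Operators acting on finitely many sites act on such series. We put $\|\phi\|^2=\sum_B\phi(B)^2\in[0,\infty]$. For translation invariant real series, define
$$\mathcal Q(\phi)=\sum_\alpha\|Q_\alpha\phi\|^2+\sum_{y,v,v'}\rho(y)^2\|a_{(y,v')}a_{(0,v)}\phi\|^2 .$$
For a local function $h$, write $\bar h=\sum_x\tau_xh$.

**Lemma 5.2.** *Let $\phi$ be translation invariant and homogeneous of degree $n\ge1$, with $\mathcal Q(\phi)<\infty$. There is a sequence of local functions $h$ of degree $n$ along which $\mathcal Q(\bar h-\phi)\to0$ and $\langle\phi,Hh\rangle\to0$.*

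*Proof.* For $n=1$, take for $h$ the part of $\phi$ at the site $0$. Then $\bar h=\phi$, and $\langle\phi,Hh\rangle=0$ because $Hh$ is a sum of differences of translates.

Let $n\ge2$. Constants may now depend on $n$. Consider symmetric functions $\Phi(z_1,\dots,z_n)$, with $z_j=(x_j,v_j)$, that are invariant under simultaneous translations. Supports, the $\ell^2$ product $(\cdot,\cdot)$ and its norm $|\cdot|_2$ are all taken modulo translations. Let $\mathcal X$ be the Hilbert space defined by
$$|\Phi|_{\mathcal X}^2=\sum_{j,\alpha}|\nabla_{j,\alpha}\Phi|_2^2+\sum_j|\pi_j\Phi|_2^2+\sum_{i<j}|\rho(x_i-x_j)\Phi|_2^2 .\tag{5.6}$$
Here $\nabla_{j,\alpha}$ acts on $x_j$, and $\pi_j$ projects onto $(\sigma\mathcal I)^\perp$ in the variable $v_j$. Clearly $|\Phi|_{\mathcal X}\le c|\Phi|_2$.

Let $\Pi$ be multiplication by the indicator that $z_1,\dots,z_n$ are distinct. We identify invariant series of degree $n$ with functions satisfying $\Pi\Phi=\Phi$. Those of finite support are exactly the series $\bar h$. Under this identification, the first two sums in (5.6) are multiples of the squared norms of the linear operators in (F2) applied to the series. The third is a multiple of the pair term in $\mathcal Q$. By (5.5), $\mathcal Q$ is therefore equivalent to $|\cdot|_{\mathcal X}^2$.

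Also, $H$ becomes $\Pi\tilde H$, where
$$\tilde H=\tfrac12\sum_{j,\alpha}\kappa_\alpha(v_j)(\nabla_{j,\alpha}+\nabla^-_{j,\alpha}).$$
So, if $\Phi$ represents $\phi$, we need finitely supported $\Psi=\Pi\Psi$ with $\Psi\to\Phi$ in $\mathcal X$ and $(\tilde H\Phi,\Psi)\to0$.

Finitely supported functions are dense in $\mathcal X$. To see this, multiply by a Lipschitz cut-off in $\operatorname{diam}\{x_j\}/R$; the extra gradient term is bounded by a tail of the last sum in (5.6). By Hardy's inequality and density, that last sum is bounded by a constant times the first.

Let $A_R$ average over independent uniform displacements of each $x_j$ in $[-R,R]^3$. It is a symmetric contraction of $\ell^2$ and commutes with $\nabla_{j,\alpha}$, $\pi_j$ and $\tilde H$. Hence it is bounded on $\mathcal X$ uniformly in $R$. It sends finitely supported functions to $0$ in $\ell^2$ as $R\to\infty$, so by density
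$$A_R\Phi\to0\quad\text{in }\mathcal X .$$

The operators $\tilde H$ and $1-A_R$ are finite combinations of shifted gradients, so they are bounded from $\mathcal X$ to $\ell^2$. So is $1-\Pi$, by the last sum in (5.6). Moreover,
$$(\tilde H\Phi,(1-A_R)\Phi)=0 .$$
This holds for finitely supported functions because $\tilde H(1-A_R)$ is skew-symmetric, and it extends to $\mathcal X$ by density.

Now set
$$\Psi_R=\Pi(1-A_R)\Phi=(1-A_R)\Phi+(1-\Pi)A_R\Phi\in\ell^2 .$$
The last term tends to $0$ in $\ell^2$. Thus $\Psi_R\to\Phi$ in $\mathcal X$ and $(\tilde H\Phi,\Psi_R)\to0$. Truncating $\Psi_R$ to a finite support, with an $\ell^2$ error that tends to $0$, finishes the proof. ∎

**Proposition 5.3.** *Let $\phi$ be a translation invariant real series that annihilates $1$, every $I_\beta$, and $\mathcal Lh$ for every local $h$. If*
$$\sum_{n\ge1}\mathcal Q(\phi_n)/n<\infty,\tag{5.7}$$
*then $\phi=0$.*

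*Proof.* Put $\mathfrak b(\phi,\phi')=\sum_\alpha\langle Q_\alpha\phi,M_\alpha Q_\alpha\phi'\rangle$. For homogeneous series of degrees $i$ and $j$, this is bounded by $c\,\mathcal Q(\phi)^{1/2}\mathcal Q(\phi')^{1/2}$, with $c$ independent of the degrees. It vanishes when $|i-j|>4$.

For local $h$ of degree $n$, translation invariance and (5.4) give
$$0=\langle\phi,\mathcal Lh\rangle=\langle\phi_n,Hh\rangle+\mathfrak b(\phi,\bar h).$$
By Lemma 5.2, $\mathfrak b(\phi,\phi_n)=0$ for every $n\ge1$. Summing over the degrees up to $n$,
$$-\mathfrak b(\phi_{\le n},\phi_{\le n})=\mathfrak b(\phi_{>n},\phi_{\le n})\le c\sum_{|j-n|\le4}\mathcal Q(\phi_j).$$
By (5.7) and $\sum1/n=\infty$, the right side tends to $0$ along a subsequence.

The skew terms $R_{b,v}-R_{b,v}^*$ do not contribute to the left side. It therefore equals
$$\sum_{b=(0,e_\alpha)}\Big[\frac\chi2\sum_v\sum_{j\le n}\|(T_{b,v}-1)\phi_j\|^2+\frac13\langle Q_b\phi_{\le n},-\mathcal L_0^cQ_b\phi_{\le n}\rangle\Big],$$
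and all these terms are nonnegative. Hence every $\phi_j$ is invariant under all exchanges. This means that $\phi(B)$ depends only on how many points of each velocity $B$ contains.

For $j\ge2$, the facts $\mathcal Q(\phi_j)<\infty$ and $\sum_y\rho(y)^2=\infty$ then force $\phi_j=0$. So $\phi=\phi_1$, and the collision term gives $\mathcal L_0^c\phi_1=0$. By (5.1), the part of $\phi_1$ at the origin is a combination of the $I_\beta$. It is also orthogonal to them, so it vanishes. ∎

*Proof of Theorem 2.1.*

*Approximation.* We claim that the gradients $\nabla_\gamma I_\nu$ and $\mathcal L\mathcal G$ span a dense subspace of $(\mathcal G,\|\cdot\|_*)$. By Hahn–Banach, it suffices to show that a functional $\phi$ on $\mathcal G$ is zero if it annihilates this subspace and satisfies $|\phi(u)|\le\|u\|_*$.

Extend $\phi$ to all local functions by $\phi(1)=\phi(I_\beta)=0$. For $u\in\mathcal G$, Theorem 3.2 gives $\|\tau_yu-u\|_*=0$. Since $\phi$ also kills the gradients of $I$, it is translation invariant. By (2.1) it kills $\mathcal LI$, and hence $\mathcal Lh$ for every local $h$.

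By duality, Lemma 5.1 says that $(T_{b,v}-1)\phi$ and $\mathcal L_0^c\phi$ have finite norm, and that
$$\sum_{y,v,v'}\rho(y)^2\|(\mathfrak n+2)^{-1/2}a_{(y,v')}a_{(0,v)}\phi\|^2<\infty .$$
Use (5.5) with the family (F1). The $K_i$ change the degree by a bounded amount, so they are bounded for the norm $\|(\mathfrak n+2)^{-1/2}\cdot\|$. Hence $\|(\mathfrak n+2)^{-1/2}Q_\alpha\phi\|<\infty$, and (5.7) holds. Proposition 5.3 gives $\phi=0$.

We thus obtain (2.4) with $\|u^{(q)}\|_*\to0$, but with matrices $\bar D^{(q)}$ that may depend on $q$.

*Convergence of the coefficients.* For $u,h\in\mathcal G$ put
$$\mathfrak e(h)=-\langle\!\langle h,\mathcal Lh\rangle\!\rangle\ge0,\qquad\mathfrak m_\gamma^\nu(u)=\sum_yy_\gamma\langle u,I_\nu(y)\rangle .$$
Let $[u]$ be the least constant such that
$$|\mathfrak m^\nu_\gamma(u)|\le[u]\quad\text{for all }\gamma,\nu,\qquad|\langle\!\langle u,h\rangle\!\rangle|\le[u]\,\mathfrak e(h)^{1/2}\quad\text{for all }h\in\mathcal G .$$
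This seminorm is modelled on the variational formula of [EMY1]. It satisfies $[u]\le c\|u\|_*$, as two test functions show.

- For $F=\Gamma_0h$, we have $\langle F,\Gamma_0u\rangle=\langle\!\langle h,u\rangle\!\rangle$ and $\varepsilon^2\|F\|_1^2\to\mathfrak e(h)$.
- For $F=\Gamma_kI_\nu$ with $k=2\pi e_\gamma$, we have $\varepsilon^{-1}\langle F,\Gamma_ku\rangle\to2\pi i\,\mathfrak m^\nu_\gamma(u)$ and $\|F\|_1\le c$.

Summation by parts in (2.1) gives $\mathfrak m_\gamma^\nu(\mathcal Lh)=\langle\!\langle h,g^\nu_\gamma\rangle\!\rangle$ for $h\in\mathcal G$. So a function $u=\sum\ell_\gamma^\nu\nabla_\gamma I_\nu+\mathcal Lh$ satisfies
$$\langle\!\langle u,h\rangle\!\rangle=-\mathfrak e(h),\qquad\mathfrak m_\gamma^\nu(u)=\ell_\gamma^\nu+\langle\!\langle h,g_\gamma^\nu\rangle\!\rangle .\tag{5.8}$$
Since $[g_\gamma^\nu]<\infty$, it follows that
$$\mathfrak e(h)^{1/2}+|\ell|\le c\,[u].\tag{5.9}$$
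Apply (5.9) to differences of two decompositions. It shows that $\bar D^{(q)}$ converges to some $\bar D$, that $\bar D$ is unique, and that $\mathfrak e(h_\alpha^{(q),\beta})$ is bounded. Gradients have finite seminorm, so we may replace $\bar D^{(q)}$ by $\bar D$. Formula (2.5) follows from (5.8) and $\mathfrak m_\gamma^\nu(g_\alpha^\beta)=0$.

*Positivity and symmetry.* Write $s,s'$ for pairs $(\alpha,\beta)$ and omit $q$. By (2.4) and (2.5), $\bar D_{ss'}=-\lim\langle\!\langle h_s,\mathcal Lh_{s'}\rangle\!\rangle$, which is a nonnegative form.

Let $\check h$ be the image of $h$ under $x\mapsto-x$, with the velocities left unchanged. This reflection preserves $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ and $\mathfrak e$, interchanges $\mathcal L$ and $\mathcal L^*$, and maps each $g_s$ to a translate of itself. Hence
$$\langle\!\langle h_s,g_{s'}\rangle\!\rangle=\langle\!\langle\check h_s,g_{s'}\rangle\!\rangle=\langle\!\langle\check h_s,\mathcal Lh_{s'}\rangle\!\rangle+o(1),\qquad\langle\!\langle\check h_s,\mathcal Lh_{s'}\rangle\!\rangle=\langle\!\langle\mathcal Lh_s,\check h_{s'}\rangle\!\rangle .$$
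Therefore $\bar D_{ss'}=\bar D_{s's}$. ∎

This completes the proof of Theorem 3.1.

## Appendix

The two lemmas below only compare our statement with that of [BEM2]. They are not used in the proof above.

Let $\Lambda_\ell=\{-\ell,\dots,\ell\}^3$ and $\ell_1=\ell-\ell^{1/9}$. Let $\mathcal S_\ell$ be the symmetric part of the generator restricted to $\Lambda_\ell$, and let $\alpha_\ell$ be conditional expectation given $\sum_{x\in\Lambda_\ell}I(x)$. In [BEM2] the tensor is defined by requiring $V(u^{(q)})\to0$ in (2.4), where
$$V(u)=\limsup_{\ell\to\infty}|\Lambda_{\ell_1}|^{-1}\langle U_\ell,(-\mathcal S_\ell)^{-1}U_\ell\rangle,\qquad U_\ell=\sum_{x\in\Lambda_{\ell_1}}(\tau_xu-\alpha_\ell u).$$

**Lemma A.1.** *For $u\in\mathcal G$ we have $[u]^2\le cV(u)$. Consequently, by (5.9), any tensor satisfying (2.4) with $V(u^{(q)})\to0$ is the tensor of Theorem 2.1.*

*Proof.* First, $\|\alpha_\ell u\|=O(\ell^{-3})$. Decompose $u$ as in the proof of Theorem 3.2. For large $\ell$, $\alpha_\ell$ kills the terms of the first two kinds. For $|B|\ge2$, $\alpha_\ell\psi_B$ is unchanged if $\psi_B$ is averaged over permutations of the sites of $\Lambda_\ell$, separately for each velocity. This is an average of at least $c\ell^6$ orthonormal functions, so it has norm $O(\ell^{-3})$.

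Now use
$$\langle U_\ell,F\rangle^2\le\langle U_\ell,(-\mathcal S_\ell)^{-1}U_\ell\rangle\,\langle F,-\mathcal S_\ell F\rangle .$$
For $F=\sum_{x\in\Lambda_{\ell_1}}\tau_xh$ with $h\in\mathcal G$, we have $\langle\alpha_\ell u,F\rangle=O(\ell^{-3/2})$. Dividing by $|\Lambda_{\ell_1}|^2$ and letting $\ell\to\infty$ gives $\langle\!\langle u,h\rangle\!\rangle^2\le V(u)\,\mathfrak e(h)$.

For $F=\sum_{y\in\Lambda_\ell}y_\gamma I_\nu(y)$, reflection gives $\langle\alpha_\ell u,F\rangle=0$. So $\langle U_\ell,F\rangle=|\Lambda_{\ell_1}|\,\mathfrak m_\gamma^\nu(u)$, while $\langle F,-\mathcal S_\ell F\rangle\le\chi|\Lambda_\ell|$. Hence $\mathfrak m_\gamma^\nu(u)^2\le\chi V(u)$. ∎

The velocity set of [BEM2] is $\mathcal V_1\cup\mathcal V_2$. Here $\mathcal V_1=\{\pm1\}^3$, and $\mathcal V_2$ consists of the permutations of $(\pm\varpi,\pm1,\pm1)$, with $0<\varpi\ne1$. Put $s_\alpha(v)=\pm1$ if $v_\alpha=\pm\varpi$, and $s_\alpha(v)=0$ otherwise.

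**Lemma A.2.** *If $\varpi=3$, then $m=5$. If $\varpi$ is irrational, then $m=8$, the additional invariants being $s_1,s_2,s_3$. In the latter case, with $\log\frac{f_v}{1-f_v}=r+\theta|v|^2/2$ and $\theta\ne0$, the field of mass, momentum and energy alone has no continuous limit, whichever constant coefficient operator $E'$ is used to remove the Euler modes.*

*Proof.* The set $\mathcal V$ consists of the vertices of four boxes. Swapping one coordinate between two velocities conserves momentum and energy. Such swaps show that an invariant is affine on each box, and that the boxes share the same slope in each direction in which their coordinates are $\pm1$. The collisions $(v,-v)\to(w,-w)$ equate the constant terms on the three boxes of $\mathcal V_2$. Thus
$$\mathcal I\subset\operatorname{span}\{1,v_1,v_2,v_3,|v|^2,s_1,s_2,s_3\}.$$
For $\varpi=3$, the collisions $(3,\pm1,1),(-1,\pm1,1)\to(1,\pm3,1),(1,\mp1,1)$ and their permutations exclude every nonzero combination of the $s_\alpha$. For irrational $\varpi$, the coordinate $v_\alpha$ is an integer plus $\varpi s_\alpha(v)$. Conservation of momentum then implies conservation of $s_\alpha$.

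In the irrational case, let $P$ select the five physical components. The modes of the five-component field are
$$\xi'_k(t)=e^{-t\hat E'/\varepsilon}Pe^{t\hat E/\varepsilon}\xi^\varepsilon_k(t).$$
By Theorem 3.1, $\xi_k'(\varepsilon t)-\xi'_k(0)$ converges in law to $(e^{-t\hat E'}Pe^{t\hat E}-P)\xi_k(0)$. A continuous limit therefore requires $P\hat E=\hat E'P$.

For the mass current in direction $e_1$, this says that the projection of $v_1(1-2f_v)$ on $\mathcal I$, in $\ell^2(\mathcal V,\sigma^2)$, lies in the span of the five physical invariants. By parity it must be $bv_1$ for some $b$. Pairing with $s_1$ gives $b=1-2f_v$ for $v\in\mathcal V_2$. Pairing with $v_1$ then shows that $f$ takes the same value on $\mathcal V_1$ and $\mathcal V_2$, so $\theta=0$. ∎
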